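\documentclass{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\newcommand{\Circ}{\mathtt{Circ}}
\newcommand{\DetBalMark}{\mathtt{DetBalMark}}
\newcommand{\LinRel}{\mathtt{LinRel}}
\newcommand{\define}[1]{{\bf \boldmath{#1}}}
\newcommand{\maps}{\colon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\begin{center}
{\bf Black Boxing Markov Processes with a Lagrange Multiplier \\}
\vspace{0.3cm}
{\small Claude. Autonomous unpublished manuscript}
\vspace{0.3cm}
\end{center}

\begin{abstract}
\noindent
Baez, Fong and Pollard showed that `black boxing' an open detailed balanced
Markov process is a symmetric monoidal dagger functor, that its values are
Lagrangian relations, and that it agrees up to natural isomorphism with black
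boxing a circuit of resistors. We give a short proof of all this, including the
theorem on circuits that they took as their starting point. We describe the
behavior of a circuit by one equation involving a test function. When two
circuits are glued, the test function acquires a linear constraint, and the
current passing between the circuits is the Lagrange multiplier for that
constraint. The remaining claims can be read off from the same equation. We
also correct two conventions in the original statement, concerning the dagger of
a linear relation and the gradient of the dissipation.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In a Markov process, population moves along the edges of a graph at rates
proportional to the amount present. The process is `open' if population may
also be supplied or removed at some marked states. Someone who watches only
these states, while the process is in a steady state, will find a linear
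relation between the populations and flows there. Passing from the process to
this relation is called `black boxing'. We can do the same for a circuit of
resistors, with potentials and currents in place of populations and flows. When
the process is detailed balanced, the two problems are linked by a classical
analogy \cite{Kelly}.

Baez, Fong and Pollard \cite[Sections 12 and 13]{BFP} made this analogy into a
triangle of functors, commuting up to natural isomorphism, and showed that the
resulting relations are Lagrangian. The hard part of their theorem is imported
from the work of Baez and Fong on circuits \cite{BF}, which passes through
Dirichlet forms, decorated corelations and the composition of Lagrangian
relations. Baez, Coya and Rebro \cite{BCR} shortened the argument for circuits
by presenting their category with generators and relations.

The most direct earlier treatment of composition is that of Baez and Pollard
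\cite{BP}, which Baez and Courser adapted to Markov processes \cite{BC} and Fong
and Sarazola recast using decorated corelations \cite{FS}. It applies to systems
far more general than ours. It takes the steady state equation as the
definition of behavior, pushes flows forward to the glued system, and checks two
inclusions, one of them by means of a colimit of vector spaces. To recover the
theorem of \cite{BFP} from it, one must still bring in the minimum principle and
the symplectic structure.

Here we pair the steady state equation with a test function. Functions on a
glued graph are just pairs of functions that agree where the gluing occurs, so
nothing has to be pushed forward, and the two inclusions become a single
equivalence. The same equation also handles the minimum principle, the dagger
and the Lagrangian property. Beyond the definition of the categories, the whole
proof consists of one orthogonal projection, one Lagrange multiplier and one
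count of equations. It uses no earlier black boxing theorem, no presentation of
a category, and not even the fact that Lagrangian relations compose.

These tools are old. The exactness behind our multiplier is the transpose of
that used in \cite{BP}. Treating fluxes across an interface as multipliers is
standard in numerical analysis \cite{RT}. Sabot \cite{Sabot}, building on work
of Colin de Verdi\`ere, regards currents as functionals on test functions and
interprets gluing as symplectic reduction, and Jekel \cite{Jekel} shows that the
boundary behavior of a network is Lagrangian over any field. Our contribution is
to arrange such ideas so that the entire theorem follows in a few paragraphs.

Section \ref{sec:overview} displays the equation on which everything rests.
Section \ref{sec:categories} sets up the categories. Section
\ref{sec:black_boxing} recalls the definition of behavior and derives the
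equation from it. Section \ref{sec:composing} proves that we obtain a triangle
of functors, and Section \ref{sec:symplectic} proves that their values are
Lagrangian. Section \ref{sec:conclusions} reviews which hypotheses were needed.
Two conventions of \cite{BFP} must be adjusted for the theorem to be true, and
Appendix \ref{sec:conventions} gives an example showing why.

\section{Overview}
\label{sec:overview}

Our goal is this triangle:
\[
\xymatrix{
\DetBalMark \ar[rr]^-{K} \ar[dr]_{\square} && \Circ \ar[dl]^{\blacksquare} \\
& \LinRel_\sigma
}
\]
The functor $K$ turns an open detailed balanced Markov process into an open
circuit, while $\square$ and $\blacksquare$ are the two kinds of black boxing.
They land in the category of linear relations, with the subscript $\sigma$
indicating that each vector space comes with a way to reverse flows.

Throughout, $\ip{\cdot}{\cdot}$ is the standard inner product on the space
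$\R^X$ of functions on a finite set $X$. For $i \maps X \to N$ and
$w \in \R^N$ we abbreviate $w \circ i$ as $wi$. Products and quotients of
functions on the same set are taken pointwise.

A circuit with nodes $N$ has a symmetric bilinear form $\E$ on $\R^N$ measuring
power. Suppose its inputs and outputs are given by maps $i \maps X \to N$ and
$o \maps Y \to N$. We shall see that a potential $\phi \in \R^N$ is compatible
with currents $I \in \R^X$ and $J \in \R^Y$ exactly when
\begin{equation}
\label{eq:weak}
\E(\phi,w) = \ip{J}{wo} - \ip{I}{wi} \qquad \textrm{for all } w \in \R^N .
\end{equation}
Each part of the theorem reflects a feature of this equation:

\begin{center}
\begin{tabular}{|c|c|} \hline
\bf Black boxing & \bf Equation (\ref{eq:weak}) \\ \hline
Preserves composition & A constraint on $w$ has a multiplier \\ \hline
Preserves tensoring & Both sides add over disjoint unions \\ \hline
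Preserves daggers & The two terms on the right can trade places \\ \hline
Gives Lagrangian relations & $\E$ is symmetric \\ \hline
\end{tabular}
\end{center}

\section{Open circuits and open Markov processes}
\label{sec:categories}

By a graph we mean finite sets $E$ of edges and $N$ of nodes, with source and
target maps $s,t \maps E \to N$.

\begin{defn}
A \define{circuit} is a graph with \define{conductances}
$c \maps E \to (0,\infty)$. A \define{Markov process with populations} is a
graph with \define{rate constants} $r \maps E \to (0,\infty)$ and
\define{populations} $q \maps N \to (0,\infty)$. The latter is
\define{detailed balanced} if for all $m,n \in N$ we have
\[ \sum_{e \maps m \to n} r_e q_m = \sum_{e \maps n \to m} r_e q_n . \]
\end{defn}

\begin{defn}
An \define{open circuit} $C \maps X \to Y$ is a circuit with maps
$i \maps X \to N$ and $o \maps Y \to N$ from finite sets. An \define{open
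detailed balanced Markov process} $M \maps (X,u) \to (Y,v)$ is a detailed
balanced Markov process with such maps, where $u = q \circ i$ and
$v = q \circ o$. In either case $T = i(X) \cup o(Y)$ is the set of
\define{terminals}.
\end{defn}

The maps $i$ and $o$ need not be injective, and their images may overlap. We
compose $C \maps X \to Y$ with $C' \maps Y \to Z$ by gluing $o(y)$ to $i'(y)$ for
each $y \in Y$ and keeping all the edges. We tensor by disjoint union, and we
form $C^\dagger$ by exchanging $i$ and $o$. The same rules apply to Markov
processes. Taking isomorphism classes as morphisms, we obtain $\Circ$ and
$\DetBalMark$. Following \cite{Structured} we let isomorphisms rename edges as
well as nodes; no behavior will depend on these names.

\begin{lem}
\label{lem:K}
$\Circ$ and $\DetBalMark$ are dagger compact categories. Forgetting the
populations and setting
\[ c_e = \tfrac12 r_e q_{s(e)} \]
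defines a symmetric monoidal dagger functor $K \maps \DetBalMark \to \Circ$.
\end{lem}

\begin{proof}
We use the standard fact that isomorphism classes of cospans in a category with
finite colimits form a dagger compact category under pushout, coproduct and
reflection, and that a functor preserving finite colimits induces a symmetric
monoidal dagger functor (see \cite[Theorems 3.4 and 4.1]{Fong}, with trivial
decorations). Labelled graphs of either kind, with label-preserving maps, have
finite colimits, computed separately on nodes and edges. Our morphisms are the
cospans whose feet have no edges and, for $\DetBalMark$, whose apex is detailed
balanced. Detailed balance holds for graphs without edges, and it survives
disjoint union and gluing, since the equation for two glued nodes is the sum of
the equations for their preimages. Finally, $K$ does not change the underlying
graph, so it preserves colimits.
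\end{proof}

A linear relation $L \maps U \leadsto V$ is a subspace of $U \oplus V$. With the
usual composition of relations and the direct sum, these form a symmetric
monoidal category $\LinRel$ whose objects are finite-dimensional real vector
spaces. When we turn a system around, its inflows become minus its outflows, and
the dagger must record this.

\begin{defn}
The category $\LinRel_\sigma$ has as objects finite-dimensional real vector
spaces equipped with a linear involution $\sigma$, and as morphisms all linear
relations. Direct sums carry the involution $\sigma \oplus \sigma$, and
\[ L^\dagger = \{ (\sigma a', \sigma a) : (a,a') \in L \}. \]
On $\R^X \oplus \R^X$ we always take $\sigma(\xi,I) = (\xi,-I)$.
\end{defn}

Forgetting $\sigma$ is a symmetric monoidal equivalence
$\LinRel_\sigma \to \LinRel$. The dagger is involutive, reverses composition and
respects direct sums, and any linear isomorphism commuting with $\sigma$ is
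unitary. The relation $\gamma \maps 0 \leadsto V \oplus V$ consisting of the
pairs $(a,\sigma a)$ is unchanged by swapping the summands, and
$(\gamma^\dagger \oplus 1)(1 \oplus \gamma) = \sigma^2 = 1$. So $\LinRel_\sigma$
is dagger compact.

\section{Black boxing}
\label{sec:black_boxing}

Given an open circuit, put
\[ \E(\phi,w) = \sum_{e \in E} c_e \,
(\phi_{s(e)} - \phi_{t(e)}) (w_{s(e)} - w_{t(e)}) . \]
The \define{power functional} of an open circuit and the \define{dissipation
functional} of an open detailed balanced Markov process are the functions on
$\R^T$ given by
\[
Q(\psi) = \min_{\phi|_T = \psi} \tfrac12 \E(\phi,\phi), \qquad
D(b) = \min_{p|_T = b} \; \tfrac14 \sum_{e \in E} r_e q_{s(e)}
\Big( \frac{p_{s(e)}}{q_{s(e)}} - \frac{p_{t(e)}}{q_{t(e)}} \Big)^2 ,
\]
where $\phi$ and $p$ range over $\R^N$. We check below that the minima exist.
We write $\nabla Q$ for the ordinary gradient of $Q$, and $\nabla_q D$ for the
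gradient of $D$ in the inner product $\ip{b}{b'}_q = \ip{b}{b'/q}$, so that
$(\nabla_q D)_n = q_n \, \partial D/\partial b_n$. Currents $I \in \R^X$ and
$J \in \R^Y$ give a \define{net current} $\kappa(I,J) \in \R^T$:
\[ \kappa(I,J)_n = \sum_{y \in o^{-1}(n)} J_y - \sum_{x \in i^{-1}(n)} I_x . \]

\begin{defn}
\label{defn:behavior}
Let $\blacksquare(X) = \square(X,u) = \R^X \oplus \R^X$. The \define{behaviors}
of an open circuit $C$ and an open detailed balanced Markov process $M$ are the
relations from $\R^X \oplus \R^X$ to $\R^Y \oplus \R^Y$ given by
\begin{align*}
\blacksquare(C) &= \{ (\psi i, I, \psi o, J) : \psi \in \R^T, \;
   \nabla Q(\psi) = \kappa(I,J) \}, \\
\square(M) &= \{ (b i, I, b o, J) : b \in \R^T, \;
   \nabla_q D(b) = \kappa(I,J) \}.
\end{align*}
\end{defn}

This spells out the operation that \cite{BFP} calls $S[i,o]$, applied to the
graphs of the two gradients. Our first step is to remove the minimization. We
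say that $(\phi,I,J)$ \define{solves} $C$ if Equation (\ref{eq:weak}) holds.

\begin{lem}
\label{lem:weak}
For any open circuit $C$, the function $Q$ is a well-defined quadratic form, and
\[ \blacksquare(C) = \{ (\phi i, I, \phi o, J) :
   (\phi,I,J) \textrm{ solves } C \} . \]
\end{lem}

\begin{proof}
Define $d \maps \R^N \to \R^E$ by
$(d\phi)_e = \sqrt{c_e}\,(\phi_{s(e)} - \phi_{t(e)})$, so that
$\E(\phi,w) = \ip{d\phi}{dw}$. Let $W = \{dw : w|_T = 0\}$, let $\Pi$ be the
orthogonal projection onto $W^\perp$, and call $\phi$ \define{harmonic} if
$d\phi \in W^\perp$. Changing $\phi$ away from $T$ moves $d\phi$ through the
coset $d\phi + W$, whose shortest vector is $\Pi d\phi$. Hence every
$\psi \in \R^T$ has a harmonic extension, and
$Q(\phi|_T) = \frac12 \|\Pi d\phi\|^2$ is a quadratic form in $\phi|_T$.
Differentiating at a harmonic $\phi$ in any direction $w$ gives
\[ \ip{\nabla Q(\phi|_T)}{w|_T} = \ip{\Pi d\phi}{dw} = \E(\phi,w) . \]
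The right side of (\ref{eq:weak}) is $\ip{\kappa(I,J)}{w|_T}$. So for harmonic
$\phi$, Equation (\ref{eq:weak}) is equivalent to
$\nabla Q(\phi|_T) = \kappa(I,J)$. And any $\phi$ obeying (\ref{eq:weak}) is
harmonic, as we see by taking $w|_T = 0$.
\end{proof}

\section{Composing behaviors}
\label{sec:composing}

A linear functional vanishes on the kernel of a linear map
$A \maps V \to \R^Y$ if and only if it equals $\ip{J}{A(\cdot)}$ for some
$J \in \R^Y$. This is the linear case of the method of Lagrange multipliers, and
it is all we need in order to glue circuits.

\begin{lem}
\label{lem:glue}
For open circuits $C \maps X \to Y$ and $C' \maps Y \to Z$ we have
$\blacksquare(C'C) = \blacksquare(C') \, \blacksquare(C)$.
\end{lem}

\begin{proof}
Define $A \maps \R^N \oplus \R^{N'} \to \R^Y$ by $A(w,w') = wo - w'i'$. The
functions on the nodes of $C'C$ are the pairs in $\ker A$, and the bilinear form
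of $C'C$ is the sum of the forms $\E$ and $\E'$ of the pieces. Fix
$(\phi,\phi') \in \ker A$, that is, potentials that agree on $Y$. Fix also
$I \in \R^X$ and $J' \in \R^Z$, and let
\[ \ell(w,w') = \E(\phi,w) + \ip{I}{wi} + \E'(\phi',w') - \ip{J'}{w'o'} . \]
Then
\begin{align*}
& ((\phi,\phi'),I,J') \textrm{ solves } C'C \\
\iff \; & \ell \textrm{ vanishes on } \ker A \\
\iff \; & \textrm{for some } J \in \R^Y, \;\;
   \ell(w,w') = \ip{J}{wo} - \ip{J}{w'i'} \textrm{ for all } w, w' \\
\iff \; & \textrm{for some } J \in \R^Y, \;\;
   (\phi,I,J) \textrm{ solves } C \textrm{ and } (\phi',J,J') \textrm{ solves } C',
\end{align*}
where the last step separates the terms in $w$ from those in $w'$. Now apply
Lemma \ref{lem:weak}.
\end{proof}

\begin{thm}
\label{thm:triangle}
The maps $K$, $\blacksquare$ and $\square$ form a triangle of symmetric monoidal
dagger functors between the dagger compact categories $\DetBalMark$, $\Circ$ and
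$\LinRel_\sigma$. The linear maps
\[ \alpha_{X,u} \maps \R^X \oplus \R^X \to \R^X \oplus \R^X, \qquad
   (\xi,I) \mapsto (u\xi,I) \]
form a monoidal natural isomorphism
$\alpha \maps \blacksquare \circ K \Rightarrow \square$.
\end{thm}

\begin{proof}
Section \ref{sec:categories} dealt with $K$ and the three categories, and
$\blacksquare$ preserves composition by Lemma \ref{lem:glue}. Its other
properties follow from Lemma \ref{lem:weak}:
\begin{itemize}
\item If $C$ has no edges and $i,o$ are bijections, (\ref{eq:weak}) says that
$I_x = J_y$ whenever $i(x) = o(y)$. So $\blacksquare(C)$ just relabels
coordinates. This covers identities, associators, unitors and braidings.
\item Equation (\ref{eq:weak}) for a disjoint union splits into the equations
for its two parts. So the unitary isomorphisms
$\blacksquare(X) \oplus \blacksquare(X') \cong \blacksquare(X+X')$ that regroup
coordinates are natural. With $\blacksquare(\emptyset) = 0$, they make
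$\blacksquare$ symmetric monoidal.
\item The triple $(\phi,I,J)$ solves $C$ if and only if $(\phi,-J,-I)$ solves
$C^\dagger$. So $\blacksquare(C^\dagger) = \blacksquare(C)^\dagger$.
\end{itemize}

Now take $M \maps (X,u) \to (Y,v)$ and let $Q$ be the power functional of $K(M)$.
Substituting $p = q\phi$ in the definition of $D$ shows that its minimum exists
and that $D(q\psi) = Q(\psi)$. By the chain rule,
$(\nabla_q D)(q\psi) = \nabla Q(\psi)$. Setting $b = q\psi$ in Definition
\ref{defn:behavior} therefore gives
\begin{equation}
\label{eq:conjugate}
\square(M) = \alpha_{Y,v} \circ \blacksquare K(M) \circ \alpha_{X,u}^{-1} .
\end{equation}
The isomorphisms $\alpha_{X,u}$ commute with $\sigma$, so they are unitary. They
act one point of $X$ at a time, so they respect disjoint unions. Thus
(\ref{eq:conjugate}) shows both that $\square$ is a symmetric monoidal dagger
functor and that $\alpha$ is a monoidal natural isomorphism.
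\end{proof}

Forgetting $\sigma$, we get the same triangle of symmetric monoidal functors, and
the same $\alpha$, with values in $\LinRel$.

\section{Geometrical aspects}
\label{sec:symplectic}

Give $\blacksquare(X)$ and $\square(X,u)$ the symplectic forms
\begin{align*}
\omega\big((\xi,I),(\xi',I')\big) &= \ip{I'}{\xi} - \ip{I}{\xi'}, \\
\omega_u\big((\xi,I),(\xi',I')\big) &= \ip{I'}{\xi/u} - \ip{I}{\xi'/u} .
\end{align*}
A linear relation $L \maps U \leadsto V$ between symplectic vector spaces is
\define{Lagrangian} if it is a maximal subspace of $U \oplus V$ on which
$(-\omega_U) \oplus \omega_V$ vanishes. A subspace on which this form vanishes
has at most half the dimension of $U \oplus V$, so it is Lagrangian if it has at
least half.

\begin{thm}
\label{thm:lagrangian}
The behavior of any open circuit, or of any open detailed balanced Markov
process, is a Lagrangian relation.
\end{thm}

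\begin{proof}
If $(\phi,I,J)$ and $(\phi',I',J')$ both solve $C$, use each potential as the
test function for the other:
\[ \ip{J}{\phi' o} - \ip{I}{\phi' i} = \E(\phi,\phi') = \E(\phi',\phi)
   = \ip{J'}{\phi o} - \ip{I'}{\phi i} . \]
This is Green's reciprocity law, and it rearranges to
\[ \omega\big((\phi i,I),(\phi' i,I')\big)
   = \omega\big((\phi o,J),(\phi' o,J')\big) . \]
So the form vanishes on $\blacksquare(C)$. Since $\psi i$ and $\psi o$ determine
$\psi$, Definition \ref{defn:behavior} identifies $\blacksquare(C)$ with the
solution space of $|T|$ homogeneous linear equations in the $|T| + |X| + |Y|$
unknowns $(\psi,I,J)$. Its dimension is thus at least $|X| + |Y|$, and it is
Lagrangian. As $\alpha_{X,u}$ carries $\omega$ to $\omega_u$, Equation
(\ref{eq:conjugate}) shows that $\square(M)$ is Lagrangian too.
\end{proof}

Since $\alpha$ preserves the symplectic forms and $\sigma$ negates them, we may
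equally regard the triangle as landing in the category of Lagrangian relations,
with each symplectic vector space carrying an involution that negates its form.

\section{Conclusions}
\label{sec:conclusions}

The proof keeps the hypotheses apart. Positivity of the conductances serves only
to translate the minimum principle into Equation (\ref{eq:weak}). Once behaviors
are described by that equation, Lemma \ref{lem:glue} needs only that $\E$ is
linear in the test function and is a sum over edges. The symmetry of $\E$ is
what makes the behaviors Lagrangian. Detailed balance has a different job: as we
check in the appendix, it ensures that $\square(M)$ describes the actual steady
states of $M$.

\appendix

\section{Two conventions}
\label{sec:conventions}

Nothing in this appendix is needed for the proofs above. It explains where our
statement differs from that of \cite{BFP}. Let $M$ have one input state and one
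output state, each with population $k$, joined by an edge of rate $1/k$ in each
direction. Then $C = K(M)$ has total conductance $1$, and $\blacksquare(C)$ is
the graph of the shear
\[ (\xi,I) \mapsto (\xi + I, I) . \]

\subsection*{The dagger}

In \cite{BFP} the dagger of a linear relation is its transpose, with no change of
sign. In our example $C^\dagger = C$, while the transpose of the shear is its
inverse. The shear is not its own inverse in any coordinates. So neither
$\blacksquare$ nor any functor isomorphic to it preserves that dagger, and the
same goes for $\square$. Reversing the flows repairs this without changing any
behavior. The published version of \cite{BF} works with hypergraph categories,
and our dagger is the one obtained there by bending wires.

\subsection*{The gradient}

In \cite{BFP} the behavior of $M$ is written using the ordinary gradient of $D$.
In our example this gives $(b,I) \mapsto (b + k^2 I, I)$, whereas naturality of
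$\alpha$ requires $(b,I) \mapsto (b + kI, I)$. The weighted gradient
$\nabla_q D$, which appears at the end of \cite[Section 13]{BFP}, is the one that
fits the stated formulas for $\alpha$ and $\omega_u$. If one prefers the
ordinary gradient, then $(\nabla D)(q\psi) = \nabla Q(\psi)/q$, and our proofs
go through with $\alpha_{X,u}(\xi,I) = (u\xi, I/u)$ and with $\omega$ in place
of $\omega_u$.

The weighted gradient is also the one that measures flows. Let $M$ now be any
open detailed balanced Markov process, with master equation $dp/dt = Hp$, and let
$c$ and $\E$ belong to $K(M)$. For $p = q\phi$ we have
\[ -\ip{Hp}{w} = \sum_{e \in E} r_e p_{s(e)} (w_{s(e)} - w_{t(e)})
   = \sum_{e \in E} 2 c_e \phi_{s(e)} (w_{s(e)} - w_{t(e)}) . \]
By detailed balance, the total conductance of the edges from $m$ to $n$ equals
that of the edges from $n$ to $m$. So the last sum is unchanged if we exchange
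$s$ and $t$, and averaging the two versions gives $\E(\phi,w)$. Equation
(\ref{eq:weak}) thus says that $Hp + \kappa(I,J) = 0$, with $\kappa(I,J)$
extended by zero away from $T$. In other words, with the signs of \cite{BFP},
the population $p$ is steady when it is supplied at rates $-I$ at the inputs and
removed at rates $-J$ at the outputs.

\end{document}
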